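\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Bl}{\mathsf{Bl}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\CC}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
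\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\reg}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Decompositions for Group Actions without Reflections]
{Semi-Orthogonal Decompositions for Group Actions without Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $T$ act on a smooth projective variety $X$. For every finite
subgroup $G\le T$ outside of finitely many proper closed subgroups, we construct
a semi-orthogonal decomposition of the $G$-equivariant derived category into
$|G|$ copies of the derived category of each $T$-fixed component. This lifts the
decomposition of orbifold cohomology, refined by that of Bia{\l}ynicki-Birula,
with no smoothness assumption on any quotient. For the trivial group the
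statement is false: the Bia{\l}ynicki-Birula decomposition does not lift to a
semi-orthogonal decomposition, already for a rational fourfold. We also prove
that a faithful action of an arbitrary finite group has a decomposable
equivariant derived category whenever the quotient has non-canonical
singularities.
\end{abstract}

\maketitle

\section{Introduction}

A group action on a smooth projective variety $X$ often splits cohomology into
contributions of fixed point loci. Since semi-orthogonal decompositions of
derived categories also split cohomology, one wants to know which of the former
splittings come from the latter.

There are two basic instances. For a finite group $G$, the orbifold cohomology is
\begin{equation}\label{eq:orb}
 \Ho^*_{\mathsf{orb}}([X/G])\cong\bigoplus_{[g]}\Ho^*(X^g,\IQ)^{\CC(g)}\,,
\end{equation}
with one summand for each conjugacy class, where $\CC(g)$ denotes the
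centraliser. For a torus $T$, the theorem of Bia{\l}ynicki-Birula \cite{BB1}
gives, up to shifts of degree,
\begin{equation}\label{eq:BB}
 \Ho^*(X,\IQ)\cong\bigoplus_{Z\in\pi_0(X^T)}\Ho^*(Z,\IQ)\,,
\end{equation}
and this holds even for integral Chow motives \cite{Brosnan}.

Polishchuk and Van den Bergh \cite{PvdB} conjectured that \eqref{eq:orb} lifts to
the equivariant derived category $\D_G(X)$ if the action is faithful and all the
quotients $X^g/\CC(g)$ are smooth. They proved this for several Weyl groups and
for the groups $G(m,1,n)$. Krug \cite{Krug} treated the groups $G(m,e,2)$, and
Ishii and Nimura \cite{IN} treated all reflection groups of rank two and the real
ones of rank three. Pan \cite{Pan} showed that the conjecture needs a correction:
the connected components of $X^g/\CC(g)$ have to be separate pieces.

The hypothesis of the conjecture forces all stabilisers to be generated by
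reflections. Some hypothesis is needed, since a connected Calabi--Yau orbifold
has an indecomposable derived category. Our main result gives a large class of
actions, in every dimension, for which a lift exists although there may be no
reflection at all.

\begin{theorem}\label{thm:main}
Let a torus $T$ act on a smooth projective variety $X$. There is a finite set
$\Sigma$ of non-trivial characters of $T$ with the following property. If
$G\le T$ is a finite subgroup on which no member of $\Sigma$ is trivial, then
there is a semi-orthogonal decomposition
\[
 \D_G(X)=\bigl\langle\, \cC_{g,Z}\mid g\in G\,,\ Z\in\pi_0(X^T)\,\bigr\rangle
 \quad\text{with}\quad \cC_{g,Z}\cong\D(Z)\,.
\]
\end{theorem}

The pieces are exactly those predicted by applying \eqref{eq:BB} to every summand
of \eqref{eq:orb}. The theorem covers, for example, the $N$-torsion subgroup
$T[N]$ for all large $N$. If $X^T$ is finite, it produces full exceptional
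sequences on the orbifolds $[X/G]$.

We deduce Theorem \ref{thm:main} from a statement with an explicit bound, in
which $G$ need not be abelian. Given a $\Gm$-action on $X$, let $\ell(X)$ be the
difference between the largest and the smallest weight of $\omega_X^{-1}$ at the
fixed points.

\begin{theorem}\label{thm:central}
Let $\Gm$ and a finite group $G$ act on a smooth projective variety $X$, and
assume that the two actions commute. Let $\mu_N\le G$ be a central subgroup which
acts through the inclusion $\mu_N\subset\Gm$. If $N\ge\ell(X)$, there is a
semi-orthogonal decomposition
\[
 \D_G(X)=\bigl\langle\, \cC_{u,Z}\mid u\in\IZ/N\IZ\,,\
 Z\in\pi_0(X^{\Gm})/G\,\bigr\rangle
 \quad\text{with}\quad \cC_{u,Z}\cong\D_G(Z)_u\,.
\]
Here, $Z$ stands for the union of the components in a $G$-orbit, and
$\D_G(Z)_u\subset \D_G(Z)$ is the block on which $\zeta\in\mu_N$ acts by
$\zeta^u$.
\end{theorem}

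If we could take $G=1$ in Theorem \ref{thm:main}, we would get a categorification
of \eqref{eq:BB} itself. This is impossible, even if arbitrary multiplicities are
allowed.

\begin{theorem}\label{thm:counter}
There is a smooth projective rational fourfold $X$ with a $\Gm$-action such that
\begin{enumerate}
 \item for some fixed component $Z$, there is no fully faithful functor
 $\D(Z)\to\D(X)$,
 \item $\D(X)$ has no semi-orthogonal decomposition all of whose pieces are
 equivalent to derived categories of fixed components.
\end{enumerate}
\end{theorem}

What remains true for $G=1$ is that the categories $\D(Z)$ form a
\emph{bi-orthogonal} generating system of $\D(X)$; see Proposition
\ref{prop:retract}.

The inequality $N\ge \ell(X)$ says that $\exp(2\pi i/N)\in G$ is close to the
identity. Such elements take over the role of reflections. There is a local
version of this principle which applies to all finite groups. Recall that the
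\emph{age} of $g$ at a fixed point $x$ is $r_1+\dots+r_n$, where the
$\exp(2\pi i r_j)$ with $0\le r_j<1$ are the eigenvalues of $g$ on $T_xX$. Every
reflection has age less than $1$.

\begin{theorem}\label{thm:age}
Let a finite group $G$ act faithfully on a smooth quasi-projective variety $X$.
If some $g\ne1$ has age less than $1$ at a fixed point, then $\D_G(X)$ has a
non-trivial semi-orthogonal decomposition. In particular, this is the case if the
singularities of $X/G$ are not canonical.
\end{theorem}

This is an orbifold counterpart of the expectation that a variety with an
indecomposable derived category is minimal; see \cite{WZ} for that problem in
dimensions three and four.

Let us compare with earlier work. Our basic tool is the theory of windows of
Halpern-Leistner \cite{HL} and Ballard, Favero, and Katzarkov \cite{BFK}, which
builds on \cite{Teleman} and \cite{Segal}. Their wall-crossing theorem already
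gives decompositions of $\D_{\mu_N}(X)$ for large $N$, but with multiplicities
that do not match \eqref{eq:orb}; see Section \ref{subsect:vgit}. The functors
that we use are analogues of the stable envelopes of \cite{MO} and
\cite{Okounkov}. The new step is to combine the envelopes of the attracting cells
and of the repelling cells in one decomposition. The obstruction in Theorem
\ref{thm:counter} is a congruence modulo $3$ for the Euler form. Zhang and Zhang
\cite{ZZ} use a congruence of the same kind to disprove the inequality part of
the DK conjecture, and Pan \cite{Pan} uses the rank of the alternating Euler
form to rule out embeddings.

Our results have two limitations. They complement the conjecture of \cite{PvdB},
but do not prove it, since our pieces are the $\D(Z)$ and not the
$\D(X^g/\CC(g))$. Also, we do not know whether $X$ itself has a full exceptional
sequence if $X^T$ is finite.

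\medskip
\noindent\textbf{Organisation of the Paper and Structure of the Proof.}

In Section \ref{sect:weights}, we recall windows and bound the $\Gm$-weights of
extension groups. In Section \ref{sect:dual}, we construct two infinite
semi-orthogonal decompositions of the $\Gm$-equivariant derived category. Both
are indexed by fixed components and by weights $u\in\IZ$, and they are dual to
each other. In the first one, morphisms raise the weight by a bounded amount. In
the second one, they lower it by a bounded amount.

Passing to $\mu_N$ wraps the weights around the circle $\IZ/N\IZ$, so that in
general neither decomposition stays semi-orthogonal. In Section \ref{sect:sod},
we cut the circle into two arcs and use one decomposition on each arc. This
proves Theorem \ref{thm:central}, and Theorem \ref{thm:main} follows by induction
on $\dim T$. Section \ref{sect:trivial} deals with the trivial group. In Section
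\ref{sect:nonab}, we give an asymptotic version of Theorem \ref{thm:main} for
groups such as $G(N,1,n)$, and we prove Theorem \ref{thm:age}.

\medskip
\noindent\textbf{Conventions.}
The ground field is $\IC$, and $X$ is always connected. All derived categories
are bounded derived categories of coherent sheaves. Functors are derived, exact,
and $\IC$-linear. In a semi-orthogonal decomposition, there are no morphisms from
right to left. Intervals $[c,d]$ consist of integers. Actions need not be
faithful unless we say so.

For $G$ finite and $Z$ smooth and projective, the category $\D_G(Z)$ and its
blocks are saturated \cite{BLS}, \cite{BVdB}. Hence, a finite semi-orthogonal
sequence of such categories generates an admissible subcategory of any
$\Ext$-finite triangulated category containing it \cite{BK}. We use this without
further mention.

\section{Generalities on Weights of Equivariant Sheaves}\label{sect:weights}

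In this and the next section, $H$ is a possibly disconnected reductive group
acting on a smooth projective variety $X$, and $\Gm\subset H$ is a central
subgroup. All weights refer to this subgroup.

\subsection{Attracting and Repelling Cells}\label{subsect:cells}

Write $X^{\Gm}=Z_1\sqcup\dots\sqcup Z_m$, where each $Z_i$ is an $H$-orbit of
connected components. We have $\D_H(Z_i)=\bigoplus_{u\in\IZ}\D_H(Z_i)_u$, where
$\Gm$ acts with weight $u$ on the objects of $\D_H(Z_i)_u$. The normal bundle of
$Z_i$ splits as $N_i^+\oplus N_i^-$ according to the sign of the weights. Let
$a_i\ge0$ be the weight of $\det N_i^+$, and let $-b_i\le 0$ be the weight of
$\det N_i^-$. We set
\[
 k^+:=\max_i(a_i-b_i)\quad,\quad k^-:=\max_i(b_i-a_i)\,.
\]
As $a_i-b_i$ is the weight of $\omega_X^{-1}$ on $Z_i$, we have
$\ell(X)=k^++k^-$.

Let $S_i^+$ and $S_i^-$ be the sets of those $x\in X$ for which the limit of
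$t\cdot x$ for $t\to0$ and $t\to\infty$, respectively, lies in $Z_i$. We need the
following facts from \cite{BB1} and \cite{BB2}. The $S_i^\pm$ are smooth and
locally closed. The limit maps $p_i^\pm\colon S_i^\pm\to Z_i$ are affine bundles,
and the normal bundle of $Z_i$ in $S_i^\pm$ is $N_i^\pm$. We number the $Z_i$
such that the weights of an $H$-linearised ample line bundle on them do not
increase. Then $S_i^+\cap S_j^-=\emptyset$ for $i>j$, and $S_i^+\cap S_i^-=Z_i$.
Furthermore, the subsets
\[
 U_i:=S_1^+\cup\dots\cup S_i^+\quad,\quad V_i:=S_i^-\cup\dots\cup S_m^-
\]
are open in $X$. In particular, $b_1=0=a_m$, which gives $k^+,k^-\ge0$.

For an equivariant object $E$ on an invariant subvariety containing $Z_i$, we
denote by $\wt_i(E)\subset\IZ$ the finite set of weights of the derived
restriction $E_{\mid Z_i}$.

\subsection{Removing a Closed Cell}

The two lemmas of this subsection are special cases of results of \cite{HL} and
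\cite{BFK}. We include proofs, since the exact weights matter later.

Fix $i$ and drop it from the notation. So $j\colon S=S_i^+\hookrightarrow U=U_i$
is a closed embedding, say of codimension $r$, and $p\colon S\to Z$ is the limit
map. The normal bundle $\cN$ of $j$ satisfies $\cN_{\mid Z}=N^-$, and
$j^!=j^*(-)\otimes\det\cN[-r]$. Hence
\begin{equation}\label{eq:shriek}
 \wt(j^!E)=\wt(E)-b\quad\text{for }E\in\D_H(U)\,.
\end{equation}

\begin{lemma}\label{lem:weights}
Let $w\in \IZ$.
\begin{enumerate}
 \item Let $M\in\D_H(S)$ with $\wt(M)\subset(-\infty,w]$. Then all weights of
 $p_*M$ are at most $w$, and the restriction map $(p_*M)_w\to(M_{\mid Z})_w$ is
 an isomorphism.
 \item Let $E\in\D_H(U)$ with $\wt(E)\subset(-\infty,w]$. Then all weights of the
 local cohomology $\Ho^*_S(U,E)$ are at most $w-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal sheaf of $Z$ in $S$. The weights of $p_*\cI^l$ are at most
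$-l$. As $M$ is perfect, any given weight is absent from $p_*(M\otimes\cI^l)$ for
$l\gg0$. So, in each weight, $p_*M$ has a finite filtration with graded pieces
$M_{\mid Z}\otimes\Sym^l(N^+)^\vee$. The weights of such a piece are at most
$w-l$, which gives (i).

Let $\cJ$ be the ideal sheaf of $S$ in $U$. The local cohomology is the colimit
of the $\Ext^*(\reg_U/\cJ^n,E)$. These are built by long exact sequences from
\[
 \Ext^*(\cJ^l/\cJ^{l+1},E)\cong\Ho^*(S,\Sym^l\cN\otimes j^!E)\,.
\]
By (i) and \eqref{eq:shriek}, the weights of these groups are at most $w-b-l$.
\end{proof}

\begin{lemma}\label{lem:window}
\begin{enumerate}
 \item For every $u\in\IZ$, the functor $j_*p^*\colon\D_H(Z)_u\to\D_H(U)$ is
 fully faithful, and $\wt(j_*p^*F)\subset[u,u+b]$ for all $F\in \D_H(Z)_u$.
 \item For every $c\in\IZ$, restriction is an equivalence
 \[
  \bigl\{E\in\D_H(U)\mid\wt(E)\subset[c+1,c+b]\bigr\}\xrightarrow{\ \cong\ }
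  \D_H(U\setminus S)\,.
 \]
 \item The images of the functors in \textup{(i)} generate the triangulated
 category of objects supported on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\D_H(Z)_u$, the cone of the unit $p^*F\to j^!j_*p^*F$ has a filtration
with graded pieces $p^*F\otimes\wedge^q\cN[-q]$ for $1\le q\le r$. Their weights
on $Z$ lie in $[u-b,u-1]$. By \eqref{eq:shriek}, this gives the bound in (i). By
Lemma \ref{lem:weights}(i), it also shows that the unit
$F\to(p_*j^!j_*p^*F)_u$ is an isomorphism. This proves (i).

Next, we describe how to remove the largest weight $w$ of $\wt(E)$ for some
$E\in\D_H(U)$. Set $F:=(p_*j^!E)_{w-b}$. It is isomorphic to
$((j^!E)_{\mid Z})_{w-b}$ by Lemma \ref{lem:weights}(i). Adjunction gives a
morphism $j_*p^*F\to E$. Consider
\[
 p^*F\to j^!j_*p^*F\to j^!E\,.
\]
After restriction to $Z$, both the first map and the composition are
isomorphisms in weight $w-b$. Hence, so is the second map. It follows that the
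cone $E'$ of $j_*p^*F\to E$ satisfies
\begin{equation}\label{eq:step}
 \wt(E')\subset\bigl(\wt(E)\cup[w-b,w]\bigr)\setminus\{w\}\quad,\quad
 E'_{\mid U\setminus S}\cong E_{\mid U\setminus S}\,.
\end{equation}

If $E_1$ and $E_2$ have weights in $[c+1,c+b]$, the weights of
$E_1^\vee\otimes E_2$ on $Z$ are less than $b$. By Lemma \ref{lem:weights}(ii),
the group $\Ho^*_S(U,E_1^\vee\otimes E_2)$ has no invariants. So the functor in
(ii) is fully faithful. Every object on $U\setminus S$ extends to some
$E\in\D_H(U)$. Repeating \eqref{eq:step} removes all weights above $c+b$ and
creates none below $c+1$. The same procedure for the dual object removes all
weights below $c+1$ and creates none above $c+b$. This proves (ii).

Finally, let $E$ be supported on $S$, and choose $c$ smaller than all members of
$\wt(E)$. After finitely many steps \eqref{eq:step}, we reach an object which is
supported on $S$ and has weights in $[c+1,c+b]$. It vanishes by (ii), which
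proves (iii).
\end{proof}

We call the inverse of the equivalence in (ii) the \emph{extension with weights
in} $[c+1,c+b]$. Replacing $t$ by $t^{-1}$, we get the same statements for the
closed cell $S_i^-\subset V_i$, with all weights negated and $a_i$ in place of
$b_i$.

\subsection{Weights of Extension Groups}

\begin{prop}\label{prop:bound}
Let $E,F\in\D_H(X)$, and let $w$ be a weight of $\Ext^*_X(E,F)$. Then there are
indices $j,j'$, for which all the sets below are non-empty, such that
\[
 \min\wt_{j'}(F)-\max\wt_{j'}(E)+a_{j'}\ \le\ w\ \le\
 \max\wt_j(F)-\min\wt_j(E)-b_j\,.
\]
\end{prop}

\begin{proof}
By the long exact sequences of local cohomology, $w$ occurs in
$\Ho^*_{S_j^+}(U_j,E^\vee\otimes F)$ for some $j$. So Lemma \ref{lem:weights}(ii)
gives the upper bound. It also shows that this group vanishes if
$\wt_j(E^\vee\otimes F)$ is empty. The lower bound is the upper bound for the
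inverse action.
\end{proof}

\section{Two Dual Decompositions}\label{sect:dual}

\subsection{The Functors}

For $1\le i\le m$ and $u,v\in\IZ$, we define functors
\[
 \Phi_i^u\colon\D_H(Z_i)_u\to\D_H(X)\quad,\quad
 \Psi_i^v\colon\D_H(Z_i)_v\to\D_H(X)\,.
\]
To get $\Phi_i^u(F)$, pull back $F$ to $S_i^+$ and push it forward to $U_i$.
Then, for $j=i+1,\dots,m$, extend from $U_{j-1}$ to $U_j$ with weights in
$[u+1,u+b_j]$.

To get $\Psi_i^v(F)$, start with $F\otimes\det(N_i^-)^\vee[r_i]$, where $r_i$ is
the rank of $N_i^-$. This object has weight $v+b_i$. Pull it back to $S_i^-$ and
push it forward to $V_i$. Then, for $j=i-1,\dots,1$, extend from $V_{j+1}$ to
$V_j$ with weights in $[v+b_j-a_j,v+b_j-1]$.

By Lemma \ref{lem:window}, all these functors are fully faithful. We denote their
essential images by $\cA_i(u)$ and $\cB_i(v)$. By construction, the sets $\wt_j$
of their objects are contained in the following sets:
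\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & j<i & j=i & j>i\\ \hline
 \cA_i(u) & \emptyset & [u,\,u+b_j] & [u+1,\,u+b_j]\\
 \cB_i(v) & [v+b_j-a_j,\,v+b_j-1] & [v+b_j-a_j,\,v+b_j] & \emptyset
\end{array}
\end{equation}
If $\theta$ is a character of $H$ of weight $n$, the construction also gives
\begin{equation}\label{eq:twist}
 \Phi_i^u(F)\otimes\theta\cong\Phi_i^{u+n}(F\otimes\theta)\quad,\quad
 \Psi_i^v(F)\otimes\theta\cong\Psi_i^{v+n}(F\otimes\theta)\,.
\end{equation}

\begin{lemma}\label{lem:range}
Let $w$ be a weight of $\Ext_X^*(E,F)$.
\begin{enumerate}
 \item If $E\in\cA_i(u)$ and $F\in\cA_{i'}(u')$, then $u'-u-k^-\le w\le u'-u$.
 The second inequality is strict if $i<i'$.
 \item If $E\in\cB_i(v)$ and $F\in\cB_{i'}(v')$, then $v'-v\le w\le v'-v+k^+$.
 The first inequality is strict if $i>i'$.
 \item If $E\in\cA_i(u)$ and $F\in\cB_{i'}(v)$, then $i=i'$ and $w=v-u$.
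\end{enumerate}
\end{lemma}

\begin{proof}
We insert \eqref{eq:table} into Proposition \ref{prop:bound}.

In (i), the lower bound is at least $u'-(u+b_{j'})+a_{j'}\ge u'-u-k^-$. The upper
bound is at most $(u'+b_j)-u-b_j=u'-u$. If $i<i'$, then $j\ge i'>i$. Hence
$\min\wt_j(E)\ge u+1$, and we gain one.

In (ii), the upper bound is at most $(v'+b_j)-(v+b_j-a_j)-b_j\le v'-v+k^+$. The
lower bound is at least $(v'+b_{j'}-a_{j'})-(v+b_{j'})+a_{j'}=v'-v$. If $i>i'$,
then $j'\le i'<i$, and again we gain one.

In (iii), we must have $i\le j\le i'$. The lower bound is at least
\[
 (v+b_{j'}-a_{j'})-(u+b_{j'})+a_{j'}=v-u\,,
\]
and the upper bound is at most $(v+b_j)-u-b_j=v-u$. If $i<i'$, then $j>i$ or
$j<i'$. In both cases, the upper bound drops by one, which is a contradiction.
\end{proof}

\subsection{Semi-Orthogonality and Duality}

\begin{prop}\label{prop:infinite}
There are two semi-orthogonal decompositions
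\[
 \D_H(X)=\bigl\langle\cA_i(u)\mid u\in\IZ\,,\,1\le i\le m\bigr\rangle
 =\bigl\langle\cB_i(v)\mid v\in\IZ\,,\,1\le i\le m\bigr\rangle\,,
\]
ordered lexicographically by $(u,-i)$ and by $(-v,i)$, respectively. Every object
has only finitely many non-zero components. Furthermore,
\begin{equation}\label{eq:dual}
 \Ext_H^*\bigl(\cA_i(u),\cB_{i'}(v)\bigr)=0\quad\text{for }(i,u)\ne(i',v)\,.
\end{equation}
\end{prop}

\begin{proof}
As $\Ext^*_H$ is contained in the weight zero part of $\Ext_X^*$, Lemma
\ref{lem:range} gives both semi-orthogonality and \eqref{eq:dual}.

Let $\cT$ be the triangulated category generated by all the $\cA_i(u)$. We show
by descending induction on $i$ that $\cT$ contains every object supported on
$X\setminus U_i$. For $i=m$ there is nothing to prove. Assume the statement for
$i\ge 1$. Restriction to $U_i$ is the Verdier quotient by the objects supported
on $X\setminus U_i$. So $\cT$ is the preimage of a triangulated subcategory of
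$\D_H(U_i)$. By Lemma \ref{lem:window}(iii), this subcategory contains all
objects supported on $S_i^+$, which gives the statement for $i-1$. As
$U_0=\emptyset$, we get $\cT=\D_H(X)$. The proof for the $\cB_i(v)$ is the same.
\end{proof}

For $I\subset\IZ$, let $\cA(I)$ be the triangulated category generated by all
$\cA_i(u)$ with $u\in I$. Define $\cB(I)$ in the same way.

\begin{lemma}\label{lem:coefficients}
Let $J\subset \IZ$ and $F\in\D_H(X)$. If $\Ext_H^*(\cA_i(u),F)=0$ for all $i$ and
all $u\notin J$, then $F\in\cB(J)$.
\end{lemma}

\begin{proof}
Let $F_{i,v}\in\cB_i(v)$ be a component of $F$ with $v\notin J$. For
$E\in\cA_i(v)$, equation \eqref{eq:dual} gives
$\Ext_H^*(E,F_{i,v})\cong\Ext_H^*(E,F)=0$. Again by \eqref{eq:dual}, the object
$F_{i,v}$ is right-orthogonal to all the other $\cA_{i'}(u)$ too. Since the
$\cA$'s generate, $F_{i,v}=0$.
\end{proof}

\section{The Semi-Orthogonal Decomposition}\label{sect:sod}

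\subsection{A Central Cyclic Subgroup}

In this subsection, we work in the set-up of Theorem \ref{thm:central}. So
$N\ge k^++k^-$. We apply the previous sections to
\[
 H:=(\Gm\times G)/\{(\zeta,\zeta^{-1})\mid\zeta\in\mu_N\}\,.
\]
This group acts on $X$ and contains $G$ as the kernel of the character
$\theta(t,g)=t^N$. Let $\Res$ denote the restriction from $H$ to $G$. For
$E,F\in\D_H(X)$, the space
\begin{equation}\label{eq:ExtG}
 \Ext_G^*(\Res E,\Res F)=\Ext_X^*(E,F)^G
\end{equation}
is a representation of $\Gm$. All its weights are divisible by $N$, and its
weight zero part is $\Ext_H^*(E,F)$. Also note that
\begin{equation}\label{eq:block}
 \Res\colon\D_H(Z_i)_u\xrightarrow{\ \cong\ }\D_G(Z_i)_{u\bmod N}
\end{equation}
is an equivalence, whose inverse lets $\Gm$ act with weight $u$. We set
\[
 J:=[k^+-N,\,-1]\quad,\quad I:=[0,\,k^+-1]\,.
\]
Then $J\sqcup I$ is a set of representatives of $\IZ/N\IZ$, and
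$[-k^-,-1]\subset J$.

\begin{lemma}\label{lem:arcs}
The functor $\Res$ is fully faithful on $\cA(I)$ and on $\cB(J)$. Furthermore,
\[
 \Ext_G^*\bigl(\Res\cA(I),\Res\cB(J)\bigr)=0\,.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:range}, the weights of $\Ext^*_X(E,F)$ lie in
\begin{align*}
 &[1-k^+-k^-,\,k^+-1]&&\text{for }E,F\in\cA(I)\,,\\
 &[1+k^+-N,\,N-1]&&\text{for }E,F\in\cB(J)\,,\\
 &[1-N,\,-1]&&\text{for }E\in\cA(I)\,,\ F\in\cB(J)\,.
\end{align*}
The first two intervals contain no non-zero multiple of $N$, and the third one
contains no multiple of $N$ at all. So the assertion follows from
\eqref{eq:ExtG}.
\end{proof}

Hence, $\cT:=\langle\Res\cB(J),\Res\cA(I)\rangle$ is an admissible subcategory of
$\D_G(X)$.

\begin{lemma}\label{lem:full}
We have $\cT=\D_G(X)$.
\end{lemma}

\begin{proof}
Let $F\in\cB(I)$. As $\cA(I)$ is admissible in $\D_H(X)$, there is an exact
triangle
\[
 F'\to F\to F''\to\quad\text{with}\quad F'\in\cA(I)\,,\ F''\in\cA(I)^\perp\,.
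\]
We claim that $\Ext_H^*(\cA_i(u),F'')=0$ for all $u\notin[-k^-,-1]$. For $u\in I$
this holds by the choice of $F''$. Otherwise, $u\ge k^+$ or $u<-k^-$. Then
$\Ext_H^*(\cA_i(u),F)=0$ by \eqref{eq:dual}. By Lemma \ref{lem:range}(i), a
non-zero $\Ext^*_H(\cA_i(u),\cA_{i'}(u'))$ requires $u'-k^-\le u\le u'$, which is
impossible for $u'\in I$. So also $\Ext_H^*(\cA_i(u),F')=0$, and the claim
follows.

Lemma \ref{lem:coefficients} now gives $F''\in\cB([-k^-,-1])\subset\cB(J)$. Hence
$\Res F\in\cT$. So $\cT$ contains $\Res\cB_i(v)$ for all $v\in J\sqcup I$. By
\eqref{eq:twist}, we have $\Res\cB_i(v+N)=\Res\cB_i(v)$. Thus, by Proposition
\ref{prop:infinite}, the category $\cT$ contains the whole image of $\Res$.

On an irreducible $G$-representation $W$, the central subgroup $\mu_N$ acts by a
character. So $W$ extends to $H$. Hence, $\cT$ contains $L^n\otimes W$ for all
$n\in\IZ$ and all $W$, where $L$ is an $H$-linearised ample line bundle. The
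right-orthogonal of these objects is zero. As $\cT$ is admissible, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
By Lemmas \ref{lem:arcs} and \ref{lem:full} and Proposition \ref{prop:infinite},
the categories $\Res\cB_i(v)$ for $v\in J$, followed by the $\Res\cA_i(u)$ for
$u\in I$, form a semi-orthogonal decomposition of $\D_G(X)$. The pieces are
identified by \eqref{eq:block}.
\end{proof}

\subsection{Finite Subgroups of Tori}

Let a torus $T\ne1$ act on $X$. For a cocharacter $\lambda$, we write
$\ell(\lambda)$ for the number $\ell(X)$ of the resulting $\Gm$-action.

\begin{lemma}\label{lem:dirichlet}
There is a constant $C$ such that, for every finite subgroup $G\le T$ with
$|G|>C$, there are a primitive cocharacter $\lambda$ and a positive integer
$N\ge\ell(\lambda)$ with $\lambda(\mu_N)\subset G$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the cocharacter lattice. We identify the maximal compact
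subgroup of $T$ with $\Lambda_\IR/\Lambda$. Let $\kappa_Z$ be the character by
which $T$ acts on $\omega_X^{-1}$ along $Z\in\pi_0(X^T)$. The set
\[
 \Omega:=\bigl\{x\in\Lambda_\IR\mid\langle\kappa_Z-\kappa_{Z'},x\rangle\le1
 \text{ for all }Z,Z'\bigr\}
\]
is a symmetric convex neighbourhood of $0$. Choose $C$ such that $C$ translates
of the image of $\frac12\Omega$ cover $\Lambda_\IR/\Lambda$. If $|G|>C$, two
elements of $G$ lie in the same translate. So some $0\ne x\in\Omega$ represents
an element of $G$. Write $x=\frac nN\lambda$ with $\lambda\in\Lambda$ primitive
and $n,N$ positive and coprime. Then $x$ generates $\lambda(\mu_N)$, and
$\frac1N\lambda\in\Omega$ by convexity.

Every component of $X^{\lambda(\Gm)}$ contains a $T$-fixed point. So the
$\lambda$-weights of $\omega_X^{-1}$ are the $\langle\kappa_Z,\lambda\rangle$.
Hence, $\frac1N\lambda\in\Omega$ means $\ell(\lambda)\le N$.
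\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $\dim T$, the case $T=1$ being trivial. An equivariant
embedding of $X$ into a projective space shows that only finitely many
subvarieties $Y\subset X$ occur as a component of the fixed locus of a
non-trivial subtorus. Each $Y$ is smooth and $T$-invariant. Let $T_Y\neq 1$ be
the identity component of the kernel of the $T$-action on $Y$. By induction, we
have a finite set $\Sigma_Y$ of characters of $T/T_Y$ for the action on $Y$. We
fix a non-trivial character $\chi$ of $T$, and set
\[
 \Sigma:=\{\chi^{C!}\}\cup\bigcup_Y\Sigma_Y
\]
with $C$ as in Lemma \ref{lem:dirichlet}.

Assume that no member of $\Sigma$ is trivial on $G$. Then $|G|>C$. By Lemma
\ref{lem:dirichlet} and Theorem \ref{thm:central}, there is a decomposition of
$\D_G(X)$ with pieces $\D_G(Y)_u$. Here, $Y$ runs through the components of some
$X^{\lambda(\Gm)}$, and $u$ runs through the characters of $\lambda(\mu_N)$.

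Fix $Y$ and set $K:=G\cap T_Y\supset\lambda(\mu_N)$. Then $\D_G(Y)$ is the direct
sum of $|K|$ blocks, indexed by the characters of $K$, and each of these blocks
is a summand of exactly one $\D_G(Y)_u$. As $G$ is abelian, every character of
$K$ extends to $G$. So every block is equivalent to $\D_{G/K}(Y)$. By induction,
this category decomposes into $|G/K|$ copies of $\D(Z)$ for every
$Z\in\pi_0(Y^T)$. Since every $Z\in\pi_0(X^T)$ lies in exactly one $Y$, we get
$|G|$ copies of each $\D(Z)$ in total.
\end{proof}

\section{The Trivial Group}\label{sect:trivial}

\subsection{A Bi-Orthogonal System}

Let $H=\Gm$. Composing $\Phi_i^0$ and $\Psi_i^0$ with the forgetful functor, we
get functors $\Phi_i,\Psi_i\colon\D(Z_i)\to\D(X)$.

\begin{prop}\label{prop:retract}
For $F\in\D(Z_i)$ and $F'\in\D(Z_{i'})$, there are natural isomorphisms
\[
 \Ext_X^*(\Phi_iF,\Psi_{i'}F')\cong
 \begin{cases}\Ext^*_{Z_i}(F,F')&\text{for }i=i',\\ 0&\text{else.}\end{cases}
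\]
The images of the $\Phi_i$ generate $\D(X)$ up to direct summands, and so do
those of the $\Psi_i$.
\end{prop}

\begin{proof}
The vanishing is Lemma \ref{lem:range}(iii). For $i=i'$, the supports of the two
objects can only meet in $Z_i$. So we may compute on $U_i\cap V_i$. There, the
objects are push-forwards from $S_i^+$ and $S_i^-$, which intersect transversally
in $Z_i$. By base change, the $!$-restriction of $\Psi_iF'$ to $S_i^+$ is the
push-forward of $F'$ along $Z_i\hookrightarrow S_i^+$. Indeed, the twist in the
definition of $\Psi_i$ cancels $\det N_i^-[-r_i]$. Now adjunction gives the
isomorphism. The last statement follows from Proposition \ref{prop:infinite},
because the powers of a linearised ample line bundle generate $\D(X)$ up to
direct summands.
\end{proof}

\subsection{The Counterexample}

For a smooth projective variety $W$, we consider the alternating form
$\chi(x,y)-\chi(y,x)$ on $K_0(W)$, where $\chi$ is the Euler form. Let $\rho(W)$
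be the rank of its reduction modulo $3$. It is finite, since the form factors
through the numerical Grothendieck group. A fully faithful functor
$\D(W')\to\D(W)$ preserves $\chi$. So its existence implies $\rho(W')\le\rho(W)$.

Let $E\cong\IP^{n-1}$ be the exceptional divisor of the blow-up of a point on an
$n$-fold. Its normal bundle is $\reg(-1)$. Hence,
\[
 \chi\bigl(\reg_E(c),\reg_E(c+d)\bigr)
 =\chi\bigl(\reg_{\IP^{n-1}}(d)\bigr)-\chi\bigl(\reg_{\IP^{n-1}}(d-1)\bigr)
 =\chi\bigl(\reg_{\IP^{n-2}}(d)\bigr)\,.
\]
This equals $d+1$ for $n=3$, and $\frac12(d+1)(d+2)$ for $n=4$. So the value of
the alternating form on the pair $\bigl(\reg_E(c),\reg_E(c+d)\bigr)$ is
\begin{equation}\label{eq:skew}
 2d\quad\text{for }n=3\quad,\quad 3d\quad\text{for }n=4\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $Y$ be the blow-up of $\IP^3$ in an elliptic curve. Let $s$ be the rank of
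the numerical Grothendieck group of $Y\times\IP^1$, and let $P\subset Y$ be a set
of $s+1$ points. The standard $\Gm$-action on $\IP^1$ induces an action on
\[
 X:=\Bl_{P\times\{0,\infty\}}(Y\times\IP^1)\,.
\]
The fixed locus consists of one isolated point on each exceptional divisor,
together with the strict transforms of $Y\times\{0\}$ and $Y\times\{\infty\}$.
Both of these are isomorphic to $Z:=\Bl_PY$.

Sheaves on different exceptional divisors are orthogonal. So \eqref{eq:skew} for
$n=3$ gives $\rho(Z)\ge2(s+1)$. By the blow-up formula \cite{Orlov}, the quotient
of the numerical Grothendieck group of $X$ by the classes $\reg_E(c)$ on the
exceptional divisors is generated by $s$ elements. By \eqref{eq:skew} for $n=4$,
these classes span an isotropic subspace modulo $3$. A form with an isotropic
subspace of codimension at most $s$ has rank at most $2s$. Hence
$\rho(X)\le2s<\rho(Z)$, which proves (i).

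By (i), all pieces of a decomposition as in (ii) would be derived categories of
points. Then $X$ would have a full exceptional sequence, and hence no odd
cohomology. But $\Ho^3(X,\IQ)\supset\Ho^3(Y,\IQ)\ne0$.
\end{proof}

\section{Non-Abelian Groups}\label{sect:nonab}

\subsection{Normalisers of Tori}

Let a finite group $\Gamma$ act faithfully by automorphisms on a torus $T$ of
dimension $n\ge1$, and set $G_N:=T[N]\rtimes\Gamma$. For the permutation action
of the symmetric group on $\Gm^n$, this is the imprimitive group $G(N,1,n)$. For
these groups, we get the predicted pieces up to a remainder whose share of the
Hochschild homology tends to zero.

\begin{prop}\label{prop:normaliser}
Let $T\rtimes\Gamma$ act on a smooth projective variety $X$. Then $\D_{G_N}(X)$
has a semi-orthogonal decomposition consisting of $N^n/|\Gamma|+O(N^{n-1})$
copies of $\D(Z)$ for every $Z\in\pi_0(X^T)$, and of one further piece $\cR_N$
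with $\dim\HH_*(\cR_N)=O(N^{n-1})$.
\end{prop}

\begin{proof}
We apply Section \ref{sect:dual} to $H=T$ and a subgroup $\Gm\subset T$ with
$X^{\Gm}=X^T$. Let $M$ be the character lattice, and let
$\cC_i:=\Phi_i^0(\D(Z_i))$, where $T$ acts trivially on the objects of $\D(Z_i)$.
We have $\D_T(Z_i)=\bigoplus_{\chi\in M}\D(Z_i)\otimes\chi$. So, by
\eqref{eq:twist} and Proposition \ref{prop:infinite}, the categories
$\cC_i\otimes\chi\cong \D(Z_i)$ form a semi-orthogonal decomposition of
$\D_T(X)$.

Fix a $\Gamma$-invariant Euclidean norm on $M_\IR$. Each $\cC_i$ is generated by
one object up to direct summands. Hence, there is a constant $R$ bounding the
norms of the $T$-weights of $\Ext_X^*(E,\gamma_*F)$ for all $E\in\cC_i$,
$F\in\cC_{i'}$, and $\gamma\in\Gamma$. Let the polytope $\Pi\subset M_\IR$ be a
fundamental domain of $M\rtimes\Gamma$. Let $B_N$ be the set of lattice points in
$N\Pi$ whose distance from the boundary is greater than $R$. Then
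$|B_N|=N^n/|\Gamma|+O(N^{n-1})$.

For $\chi,\chi'\in B_N$, induction from $T[N]$ to $G_N$ satisfies
\[
 \Ext_{G_N}^*\bigl(\Ind(E\otimes\chi),\Ind(F\otimes\chi')\bigr)\cong
 \bigoplus_{\gamma\in\Gamma}
 \Ext_X^*\bigl(E\otimes\chi,\gamma_*F\otimes\gamma\chi'\bigr)^{T[N]}\,.
\]
A $T$-weight of the summand indexed by $\gamma$ has the form
$\xi+\gamma\chi'-\chi=N\nu$ with $|\xi|\le R$ and $\nu\in M$. So
$\gamma\chi'-N\nu=\chi-\xi$ lies in the interior of $N\Pi$, as does $\chi'$. This
forces $\gamma=1$ and $\nu=0$. Hence, the right side is
$\Ext_T^*(E\otimes\chi,F\otimes\chi')$. So the $\Ind(\cC_i\otimes\chi)$ with
$\chi\in B_N$ form a semi-orthogonal sequence of copies of the $\D(Z_i)$. Let
$\cR_N$ be its right-orthogonal complement.

Set $h:=\dim\Ho^*(X^T,\IQ)$. Hochschild homology is additive \cite{Kuz}, and the
dimension of $\HH_*(\D_{G_N}(X))$ is that of \eqref{eq:orb} by \cite{Bar}. So it
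remains to show that the latter is $hN^n/|\Gamma|+O(N^{n-1})$. Every
$\gamma\ne1$ has $O(N^{n-1})$ fixed points on $T[N]$. This is also the number of
$T[N]$-conjugacy classes in the coset $T[N]\gamma$. Hence, apart from
$O(N^{n-1})$ exceptions, the conjugacy classes of $G_N$ are the
$N^n/|\Gamma|+O(N^{n-1})$ free $\Gamma$-orbits in $T[N]$. Each free orbit
contributes $h$, by \eqref{eq:BB} for $X^g$. The contribution of every other
class is bounded independently of $N$. Indeed, in an equivariant projective
embedding, $X^g$ is a disjoint union of a bounded number of linear sections of
$X$.
\end{proof}

\subsection{Elements of Small Age}

This subsection is independent of the rest of the paper.

\begin{lemma}\label{lem:wedge}
Let $V$ be a representation of a finite group $P$ with $V^P=0$. If $P$ is
generated by elements of age less than $1$, then $(\wedge^qV)^P=0$ for all $q>0$.
\end{lemma}

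\begin{proof}
Let $g$ have age less than $1$. Then no non-empty product of its eigenvalues
different from $1$ is equal to $1$. Hence $(\wedge^qV)^g=\wedge^q(V^g)$.
Exterior powers commute with intersections of subspaces. Intersecting over a set
of generators thus gives $(\wedge^qV)^P=\wedge^q(V^P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:age}]
For $x\in X$, let $P_x\le G_x$ be the subgroup generated by the elements of age
less than $1$ at $x$. Choose $x$ such that $P:=P_x$ has maximal order. By
assumption, $P\ne1$. Let $Y$ be the connected component of the smooth locus $X^P$
which contains $x$. As the action is faithful, $Y\ne X$.

The age of an element of $P$ is constant along $Y$. So $P\le P_y$ for all
$y\in Y$, and $P=P_y$ by maximality. If $Y$ meets $gY$ in a point $y$, we get
$gPg^{-1}=P_y=P$. Then $gY$ is a component of $X^P$ too, hence $gY=Y$. So
$G\cdot Y$ is a disjoint union of copies of $Y$, and $P$ is normal in the
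stabiliser $K\le G$ of $Y$. Consider
\[
 \Theta\colon\D_{K/P}(Y)\longrightarrow\D_K(Y)\cong\D_G(G\cdot Y)
 \xrightarrow{\ \iota_*\ }\D_G(X)\,,
\]
where the first functor lets $P$ act trivially and $\iota$ is the embedding. It
has the left adjoint $(\iota^*(-)_{\mid Y})^P$ and the right adjoint
$\Theta^R=(\iota^!(-)_{\mid Y})^P$. The cone of the unit
$F\to\Theta^R\Theta F$ has a filtration with graded pieces
\[
 F\otimes(\wedge^qN_{Y/X})^P[-q]\quad\text{for }q>0\,.
\]
They vanish by Lemma \ref{lem:wedge}. So $\Theta$ is fully faithful with an
admissible image. The image is non-zero, and it does not contain $\reg_X$.

The last statement follows from the Reid--Tai criterion \cite{Reid},
\cite{Tai}, which says that $X/G$ is canonical if every $g\ne1$ has age at least
$1$ at all of its fixed points.
\end{proof}

\section{Final Comments}

\subsection{Comparison with Wall-Crossing}\label{subsect:vgit}

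Let $\Gm$ act on $X\times\IA^1$, with weight $N$ on the second factor. Then
$[X/\mu_N]$ is one of the GIT quotients. For $N\ge k^-$, crossing all the walls
as in \cite{BFK} or \cite{HL} gives a decomposition of $\D_{\mu_N}(X)$ in which
$\D(Z_i)$ occurs $N+a_i-b_i$ times. So the mere existence of full exceptional
sequences for isolated fixed points can also be obtained in this way. For
non-isolated fixed points, the categories $\D(Z_i)$ are in general not
equivalent, and this decomposition differs from the one in Theorem
\ref{thm:central}, where each of them occurs exactly $N$ times.

\subsection{Linearity over the Quotient}

The functor $\Theta$ is linear over $X/G$ by the projection formula, as are the
embeddings constructed in \cite{Krug}. The decompositions of Theorems
\ref{thm:main} and \ref{thm:central} are in general not linear over $X/G$. For
example, if $Z_1$ is a point and $G=\mu_N$, the pieces $\Res\cA_1(u)$ are
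generated by exceptional objects supported on all of $X$. This is unavoidable.
If $X^T$ is finite, linear pieces equivalent to $\D(Z)$ would be supported on
finitely many points, and so could not generate $\D_G(X)$ for $\dim X>0$.

\end{document}
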